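\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.35in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frako}{\mathfrak o}
\newcommand{\calN}{\mathcal N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
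\numberwithin{equation}{section}

\begin{document}

\title{Rationality fields of non-CM modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin conjectured that newforms of a given weight and nebentypus have only finitely many rationality fields of each degree, and treated CM forms. We prove results which apply to non-CM forms as well. In fixed weight and degree, the discriminant of the rationality field at level $N$ is bounded by a power of $\log N$. For every odd nebentypus the conjecture holds in squarefree level, where in fact every newform has degree $\gg \log N$. For every nontrivial even nebentypus it holds in degree $2$, with no restriction on the level.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_n e^{2\pi i nz}$ be a newform of weight $k\ge 2$, level $N$ and nebentypus $\eps$. Its rationality field is $K_f=\Q(a_1,a_2,\dots)$, and we call $[K_f:\Q]$ the degree of $f$. We regard $\eps$ as a primitive Dirichlet character, so that it can stay fixed while $N$ varies. Our subject is the following conjecture of Martin \cite[Conjecture 1(a) and Remark 1.1]{martin}.

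\begin{conj}\label{conj}
Fix $k$, $\eps$ and $d$. The newforms of weight $k$, nebentypus $\eps$ and degree $d$, of all levels, have only finitely many rationality fields.
\end{conj}

For $k=2$ this is a case of Coleman's conjecture on endomorphism algebras of abelian varieties (see \cite{BFGR}). Martin proves it for CM forms with trivial nebentypus, assuming the Riemann hypothesis for quadratic Dirichlet $L$-functions. His proof uses the description of $K_f$ by values of a Gr\"ossencharacter, which has no counterpart for other forms. In general, Sturm's bound shows that the discriminant of $K_f$ is at most a power of $N$, and we know of no better unconditional estimate in the literature.

Write $\rd(K)=|\Delta_K|^{1/[K:\Q]}$ for the root discriminant of a number field $K$. By Hermite's theorem, Conjecture~\ref{conj} says that $\rd(K_f)$ is bounded independently of $N$. Our first result bounds it by a power of $\log N$.

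\begin{mthm}\label{thm:disc}
There is an absolute constant $c$ such that every newform $f$ of weight $k\ge2$, level $N$ and degree $d$, with any nebentypus, satisfies
\[ \rd(K_f)\le \bigl(c\,17^{d}\log 2N\bigr)^{8(k-1)}. \]
In particular, the newforms of weight $k$, degree $d$ and level at most $X$ have only $O_{k,d}\bigl((\log X)^{2(k-1)d(d+2)}\bigr)$ distinct rationality fields.
\end{mthm}

The next two theorems prove cases of the conjecture itself. To our knowledge, they are the first that cover non-CM forms of weight $k>2$ with unrestricted sets of bad primes.

Part of the motivation for Conjecture~\ref{conj} in \cite{martin} is the prediction that, in a fixed large weight, only finitely many newforms of squarefree level have a given degree (see \cite{maeda,roberts}). That prediction was made for trivial nebentypus. We prove its analogue for every odd nebentypus and every odd weight $k \ge 3$.

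\begin{mthm}\label{thm:odd}
Fix an odd weight $k\ge3$ and an odd character $\eps$ of conductor $M$.
\begin{enumerate}[(a)]
\item If $N/M$ is squarefree and $N$ is sufficiently large, then every newform $f$ of weight $k$, level $N$ and nebentypus $\eps$ satisfies
\[ [K_f:\Q]\ge \frac{\log N}{46k}. \]
Hence only finitely many newforms of such levels have a given degree, and Conjecture~\ref{conj} holds for these levels.
\item Fix $d$. The number of levels $N\le X$, squarefree or not, at which there is a newform of weight $k$, nebentypus $\eps$ and degree $d$ is either $0$ for all $X$ or $X^{1/2+o(1)}$.
\end{enumerate}
\end{mthm}

For comparison, Bettin, Perret-Gentil and Radziwi{\l}{\l} \cite[Theorem 3]{BPR} show that these forms have degree $\gg 2^{\nu}$ when $N$ is a product of $\nu$ distinct primes. That bound does not grow if, say, $N/M$ is prime. For odd $N$ they also show that \emph{some} newform of level $N$ has degree $\gg\log\log N$ \cite[Theorem 2]{BPR}.

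In even weight we obtain results with no condition on the level. Let $E$ be a quadratic field with character $\chi_E$. If $K_f$ is quadratic with nontrivial automorphism $\sigma$, say that $f$ has an \emph{inner twist by $E$} if $\sigma(a_p)=\chi_E(p)a_p$ for all but finitely many primes $p$. Call $E$ \emph{exceptional} for $k$ if it is imaginary and the exponent of its class group is odd and less than $k$. Only finitely many fields are exceptional for a given $k$ (Remark~\ref{rem:exp}).

\begin{mthm}\label{thm:even}
Fix an even weight $k\ge2$.
\begin{enumerate}[(a)]
\item Conjecture~\ref{conj} holds for $d=2$ and every nontrivial even nebentypus.
\item Let $E$ be a quadratic field which is not exceptional for $k$. The newforms of weight $k$, trivial nebentypus and degree $2$ with an inner twist by $E$ have only finitely many rationality fields.
\end{enumerate}
\end{mthm}

Theorem~\ref{thm:disc} is a case of a bound for fields of Frobenius traces (Proposition~\ref{prop:general}), and we note two more cases. The first concerns Coleman's conjecture. Masser and W\"ustholz \cite{MW} bound discriminants of endomorphism rings by a power of the Faltings height. For the center, we can replace the height by the logarithm of the conductor.

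\begin{mcor}\label{cor:other}
\begin{enumerate}[(a)]
\item Let $A$ be a simple abelian variety of dimension $g$ and conductor $\frakn$ over a number field $F$, and let $K$ be the center of $\End^0_F(A)$. Then
\[ \rd(K)\ll_{g,[F:\Q]}\bigl(\log (2|\Delta_F|\,\calN\frakn)\bigr)^{8}. \]
\item Fix $k_1>k_2\ge2$ of the same parity. Every level one Hilbert newform of weight $(k_1,k_2)$ over a real quadratic field $F$ has degree $\gg_{k_1}\log\Delta_F$. Hence only finitely many of them, over all $F$, have a given degree.
\end{enumerate}
\end{mcor}

Let us describe the methods and their sources. The analytic input is the recently proved zero-free half-plane for Hecke $L$-functions of finite order \cite{openai,CT,liu}, stated below as Theorem~\ref{thm:qrh}. We use it only to find small primes with a given Frobenius class.

For Theorem~\ref{thm:disc} we show that the $a_p$ with $p$ small span $K_f$ as a vector space. The direct way to do this needs a zero-free half-plane for Rankin--Selberg $L$-functions (see \cite[Section 8]{sono}), which is not known. Instead we adapt the lemma by which Faltings \cite[proof of Satz 5]{faltings} distinguishes two $\ell$-adic representations, and apply it to all $d$ conjugates of $f$ at once. Under GRH, effective Chebotarev theorems were used to distinguish two elliptic curves by Serre \cite[Section 8]{serre}, and two abelian varieties by Achter \cite{achter}. Theorem~\ref{thm:odd} follows because in odd weight a Steinberg prime must ramify in $K_f$. The square roots responsible for this were already used in \cite{CK,BPR}.

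For Theorem~\ref{thm:even}, a prime which ramifies in $K_f$ makes the residual representation of $f$ abelian over $E$. We study the resulting character as Momose \cite{momose} and Larson and Vaintrob \cite{LV} study isogeny characters, and the case $k=2$ is a variant of their results. The role of the units of $E$ goes back to Shimura \cite{shimura72}; see also \cite{hida}. For $k>2$ there is no abelian variety, and $\ell$-adic Hodge theory takes its place.

\begin{rem}
We do not prove Conjecture~\ref{conj} in full. For trivial nebentypus it remains open even when $k=d=2$, and for forms without inner twists we have only Theorem~\ref{thm:disc}. All constants in this paper are effectively computable.
\end{rem}

\section{Newforms}

In this section we fix notation and state the results that we take from the literature.

\subsection{Notation}

For a number field $F$, we write $\frako_F$, $\Delta_F$ and $G_F$ for its ring of integers, discriminant and absolute Galois group. The absolute norm is $\calN$. Frobenius elements are arithmetic, and the cyclotomic character has Hodge--Tate weight $1$. The letters $p$, $q$ and $\ell$ denote rational primes, and $I_q\subset W_q\subset G_\Q$ are an inertia group and a Weil group at $q$.

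\subsection{Galois representations}

Let $f$ be a newform of weight $k\ge2$, level $N$ and nebentypus $\eps$, and put $K=K_f$. The following facts can be found in \cite{ribet}, apart from the bound on $a_p$, which is \cite[Th\'eor\`eme 8.2]{deligne}.

\begin{thm}[Deligne, Ribet]\label{thm:galois}
\begin{enumerate}[(a)]
\item The field $K$ contains the values of $\eps$, and is generated by the $a_p$ with $p$ outside any given finite set. For $p\nmid N$ we have $a_p\in\frako_K$ and $\bar a_p=\eps(p)^{-1}a_p$, and every conjugate of $a_p$ has absolute value at most $2p^{(k-1)/2}$.
\item For each $\ell$ there is a continuous representation $\rho_\ell:G_\Q\to\GL_2(K\otimes\Q_\ell)$, unramified outside $N\ell$, such that $\rho_\ell(\Frob_p)$ has trace $a_p$ and determinant $\eps(p)p^{k-1}$ for $p\nmid N\ell$. Its components $\rho_\lambda$, for the primes $\lambda\mid\ell$ of $K$, are odd and absolutely irreducible.
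\item If $E$ is a quadratic field and $a_p=\chi_E(p)a_p$ for all but finitely many $p$, then $E$ is imaginary.
\end{enumerate}
\end{thm}

In Theorem~\ref{thm:even} the level may be divisible by every prime that we use. So we also need local--global compatibility \cite{carayol,saito}.

\begin{thm}[Carayol, Saito]\label{thm:local}
For each prime $q$ there is a representation $r_q:W_q\to\GL_2(\overline\Q)$, with $r_q(I_q)$ finite and with characteristic polynomials in $K[X]$, such that the following hold.
\begin{enumerate}[(a)]
\item If $\lambda\nmid q$ and $g\in W_q$, then $\rho_\lambda(g)$ and $r_q(g)$ have the same characteristic polynomial.
\item If $\lambda\mid q$, then $\rho_\lambda$ is semistable, with Hodge--Tate weights $0$ and $k-1$, over any finite extension of $\Q_q$ whose inertia group lies in the kernel of $r_q$.
\item If $g\in W_q$ is a lift of Frobenius, the eigenvalues of $r_q(g)$ are algebraic integers whose conjugates have absolute value at most $q^{k/2}$.
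\end{enumerate}
\end{thm}

Here $r_q$ is the Weil group representation underlying the local Langlands parameter of $f$. In (c), integrality holds away from $q$ by (a), and above $q$ by weak admissibility. The bound on absolute values holds because the local components of $f$ and of its conjugates are generic and, up to the usual twist, unitary.

\subsection{Small primes}

The next result was proved for $\Q$ and $\Q(\sqrt{-3})$ in \cite{openai}, and for all number fields, with $31/32$ in place of $7/8$, in \cite{CT}. The form below is contained in \cite[Main theorem]{liu}. All three are recent preprints. If one uses only \cite{CT}, the exponent $8$ in Proposition~\ref{prop:cheb} becomes $32$, and only numerical constants and exponents change in what follows.

\begin{thm}[OpenAI, Cureton--Thorner, Liu]\label{thm:qrh}
The $L$-function of a finite order Hecke character of a number field has no zero with real part greater than $7/8$.
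\end{thm}

We deduce the following from it in Appendix~\ref{app}.

\begin{prop}\label{prop:cheb}
Let $L/F$ be a Galois extension of number fields with group $G$. Let $R\ge2$ be a multiple of $\Delta_F$ such that $L/F$ is unramified outside $R$. Then every conjugacy class of $G$ is the Frobenius class of a prime $\frakp\nmid R$ of $F$ with
\[ \calN\frakp\ll\bigl([L:\Q]\log (R|G|)\bigr)^8. \]
The implied constant is absolute.
\end{prop}

\begin{rem}\label{rem:exp}
Let $E$ be imaginary quadratic with class group of exponent $n$. By Proposition~\ref{prop:cheb}, some prime $q\ll(\log|\Delta_E|)^8$ splits in $E$. Then $q^n$ is the norm of an element of $\frako_E-\Z$, so $q^n\ge|\Delta_E|/4$. This bounds $|\Delta_E|$ in terms of $n$. The argument is that of Boyd and Kisilevsky \cite{BK}, and it also removes the hypothesis from Martin's finiteness theorem for CM forms.
\end{rem}

\section{Fields of Frobenius traces}

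Here we bound the discriminant of a field spanned by Frobenius traces, and deduce Theorem~\ref{thm:disc} and Corollary~\ref{cor:other}.

Let $F$ and $K$ be number fields, put $d=[K:\Q]$, and let
\[ \rho:G_F\to\GL_n(K\otimes\Q_\ell) \]
be a continuous representation. Let $R$ be a positive multiple of $\ell\Delta_F$ such that $\rho$ is unramified outside $R$. Each of the $d$ embeddings $\sigma:K\to\overline\Q_\ell$ gives a representation $\rho_\sigma$ over $\overline\Q_\ell$. We assume, for some $w\ge0$:

\begin{enumerate}[label={(T\arabic*)}]
\item\label{T1} for $\frakp\nmid R$, the trace $t_\frakp=\tr\rho(\Frob_\frakp)$ lies in $\frako_K$, and its conjugates have absolute value at most $n\,\calN\frakp^{w/2}$;
\item\label{T2} the $d$ functions $\tr\rho_\sigma$ are linearly independent over $\overline\Q_\ell$.
\end{enumerate}

By independence of irreducible characters, \ref{T2} holds if no two of the $\rho_\sigma$ have an irreducible constituent in common. In particular it holds if the $\rho_\sigma$ are irreducible and the $t_\frakp$ generate the field $K$.

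\subsection{Spanning by small primes}

\begin{lem}\label{lem:span}
There is a finite quotient $G$ of $G_F$, unramified outside $R$ and of order at most $\ell^{n^2d}$, with the following property. If $P$ is a set of primes of $F$ not dividing $R$ whose Frobenius classes cover $G$, then the $t_\frakp$ with $\frakp\in P$ span $K$ over $\Q$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the $\Z_\ell$-span of $\rho(G_F)$ in $M_n(K\otimes\Q_\ell)$. Since $\rho(G_F)$ is a compact group, $\mathcal A$ is a ring which is free over $\Z_\ell$ of rank at most $n^2d$. Let $G$ be the image of $G_F$ in $(\mathcal A/\ell\mathcal A)^\times$. It is unramified outside $R$, and $|G|\le\ell^{n^2d}$.

Let $T=\tr(\mathcal A)$, a finitely generated $\Z_\ell$-submodule of $K\otimes\Q_\ell$. Every $\Q_\ell$-linear functional on $K\otimes\Q_\ell$ is a $\overline\Q_\ell$-linear combination of the embeddings $\sigma$. By \ref{T2}, no nonzero functional vanishes on $T$. Hence $T$ spans $K\otimes\Q_\ell$.

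If $g,g'\in G_F$ have the same image in $G$, then $\tr\rho(g)\equiv\tr\rho(g')\bmod\ell T$. So the trace defines a class function $G\to T/\ell T$, and its values span $T/\ell T$. By the assumption on $P$, each value is the image of some $t_\frakp$ with $\frakp\in P$. By Nakayama's lemma these $t_\frakp$ generate $T$. They therefore span $K\otimes\Q_\ell$ over $\Q_\ell$, and since they lie in $K$, they span $K$ over $\Q$.
\end{proof}

Note that the bound on $|G|$ does not depend on how closely the conjugates $\rho_\sigma$ are congruent to one another.

\begin{prop}\label{prop:general}
Assume \ref{T1} and \ref{T2}. Then
\[ \rd(K)\le d\,n^2\Bigl(c_1\,[F:\Q]\,n^2d\,\ell^{n^2d}\log R\Bigr)^{8w} \]
for an absolute constant $c_1$.
\end{prop}

\begin{proof}
Let $G$ be as in Lemma~\ref{lem:span}. Since $\ell\le R$, we have $\log(R|G|)\le 2n^2d\log R$. By Proposition~\ref{prop:cheb}, for a suitable $c_1$ the Frobenius classes of the primes $\frakp\nmid R$ of norm at most
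\[ x=\bigl(c_1[F:\Q]\,n^2d\,\ell^{n^2d}\log R\bigr)^8 \]
cover $G$. So among the traces at these primes there is a $\Q$-basis $t_1,\dots,t_d$ of $K$. The $t_i$ are algebraic integers. Letting $\tau$ run over the complex embeddings of $K$, Hadamard's inequality and \ref{T1} give
\[ |\Delta_K|\le\bigl|\det(\tau(t_i))_{\tau,i}\bigr|^2\le(d\,n^2x^w)^d. \qedhere \]
\end{proof}

\subsection{Newforms and abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By Theorem~\ref{thm:galois}, the $2$-adic representation of $f$ satisfies \ref{T1} and \ref{T2} with $F=\Q$, $n=\ell=2$, $w=k-1$ and $R=2N$. Thus
\[ \rd(K_f)\le 4d\,\bigl(4c_1d\,16^d\log 2N\bigr)^{8(k-1)}. \]
The first assertion follows because $d^{9/8}16^d\ll17^d$. The second follows from the first, as there are $O_d(Y^{(d+2)/4})$ number fields of degree $d$ with $|\Delta_K|\le Y$ by Schmidt \cite{schmidt}.
\end{proof}

\begin{rem}
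The same proof bounds the discriminant of the order $\Z[a_1,a_2,\dots]$, and $N$ may be replaced by the product of its distinct prime factors.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
(a) The Tate module $V=V_2(A)$ is free over $K\otimes\Q_2$ of rank $n=2g/d$. At good primes not dividing $2$, the characteristic polynomials of Frobenius over this ring have coefficients in $K$ \cite[Chapter II]{ribet76}. Their roots are Weil numbers, so \ref{T1} holds with $w=1$ and $R=2|\Delta_F|\calN\frakn$. By \cite{faltings}, $V$ is semisimple and $\End_{G_F}(V)=\End_F^0(A)\otimes\Q_2$. Hence every $G_F$-endomorphism of $V\otimes\overline\Q_2$ commutes with $K$, and no two of the $\rho_\sigma$ have a constituent in common. This gives \ref{T2}, and Proposition~\ref{prop:general} applies.

(b) We normalize the Hecke eigenvalues of $f$ to be the Frobenius traces of its Galois representations of motivic weight $k_1-1$, and $K_f$ is the field that they generate. The eigenvalues are algebraic integers. The representations exist and are absolutely irreducible by \cite{taylor1,taylor2}, and the Ramanujan bound holds by \cite{blasius}. Proposition~\ref{prop:general} with $R=2\Delta_F$ gives
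\[ \rd(K_f)\ll_{k_1}(17^d\log\Delta_F)^{8(k_1-1)}. \]
An automorphism of $\C$ which is nontrivial on $F$ takes $f$ to a form of weight $(k_2,k_1)$ \cite[Section 2]{shimura78}. By strong multiplicity one it cannot fix $K_f$ pointwise. So $F\subset K_f$, and $\rd(K_f)\ge\Delta_F^{1/2}$. Comparing the two bounds gives $d\gg_{k_1}\log\Delta_F$. Finally, each $F$ has only finitely many level one newforms of the given weight.
\end{proof}

\section{Odd nebentypus}

Let $f$ be a newform of odd weight $k\ge3$, level $N$ and degree $d$, whose nebentypus $\eps$ has conductor $M$. Let $N'$ be the product of the primes $p$ with $p\parallel N$ and $p\nmid M$.

\begin{lem}\label{lem:ram}
We have $\rd(K_f)\ge\sqrt{N'}$.
\end{lem}

\begin{proof}
Let $p\mid N'$. Then $a_p^2=\eps(p)p^{k-2}$ by \cite[Theorem 4.6.17]{miyake}. Let $\lambda$ be a prime of $K_f$ above $p$, with ramification index $e_\lambda$ and residue degree $f_\lambda$. Taking valuations gives $2v_\lambda(a_p)=(k-2)e_\lambda$, so $e_\lambda$ is even. Therefore
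\[ v_p(\Delta_{K_f})\ge\sum_{\lambda\mid p}f_\lambda(e_\lambda-1)\ge\frac12\sum_{\lambda\mid p}f_\lambda e_\lambda=\frac d2. \qedhere \]
\end{proof}

Together with Theorem~\ref{thm:disc}, this shows that
\begin{equation}\label{eq:odd}
N'\le\bigl(c\,17^d\log2N\bigr)^{16(k-1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
(a) If $N/M$ is squarefree, then $N'\ge N/M^2$. So \eqref{eq:odd} gives
\[ d\log17\ge\frac{\log (N/M^2)}{16(k-1)}-\log(c\log2N). \]
Since $16\log17<46$, we get $d\ge(\log N)/(46k)$ for large $N$.

(b) Any level $N$ is the product of $N'$, a divisor of $M$, and a squarefull number. If $N\le X$ and there is a newform of degree $d$ at level $N$, then \eqref{eq:odd} gives $N'\ll_{k,d}(\log X)^{16(k-1)}$. There are $O(X^{1/2})$ squarefull numbers up to $X$, which proves the upper bound.

Conversely, suppose that one such form $f$ exists, of level $N$. If $D$ is a fundamental discriminant prime to $N$, the twist of $f$ by the quadratic character of discriminant $D$ is a newform of level $ND^2$ with the same nebentypus and rationality field. These twists occupy $\gg_f X^{1/2}$ levels up to $X$ when $X$ is large.
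\end{proof}

\section{Even nebentypus}

Lastly we prove Theorem~\ref{thm:even}. Both parts follow from a bound on ramified primes which does not involve the level.

\begin{prop}\label{prop:uniform}
Let $k\ge2$ be even, and let $E$ be a quadratic field which is not exceptional for $k$. There is a constant $C(k,E)$ with the following property. Let $f$ be a newform of weight $k$, degree $2$ and nebentypus $1$ or $\chi_E$, with an inner twist by $E$. Then every prime which ramifies in $K_f$ is at most $C(k,E)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:even}, given Proposition~\ref{prop:uniform}]
Only finitely many quadratic fields are unramified outside a given finite set, so (b) follows at once.

For (a), recall that $K_f$ contains the values of $\eps$. If $\eps$ has order greater than $2$, this determines the quadratic field $K_f$. Otherwise $\eps=\chi_E$ for a real quadratic field $E$, and $\bar a_p=\chi_E(p)a_p$ for $p\nmid N$. By Theorem~\ref{thm:galois}(c), $K_f$ is not real. So complex conjugation is its nontrivial automorphism, and $f$ has an inner twist by $E$.
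\end{proof}

For the rest of this section, $f$ is as in Proposition~\ref{prop:uniform}, $K=K_f$, and $\ell$ is a prime which ramifies in $K$. We suppose that $\ell$ is large in terms of $k$ and $E$, and derive a contradiction. In particular we assume that $\ell>240k$ and $\ell\nmid\Delta_E$. Write $h$ for the class number of $E$ and $\gamma\mapsto\gamma'$ for its nontrivial automorphism, and put
\[ s=60(k-1). \]

\subsection{The residual representation}

Let $\lambda$ be the prime of $K$ above $\ell$. Its residue field is $\F_\ell$. Let $\bar\rho:G_\Q\to\GL_2(\F_\ell)$ be the semisimplified reduction of $\rho_\lambda$, and let $\omega$ be the mod $\ell$ cyclotomic character. Fix a prime $\Lambda$ of $\overline\Q$ above $\lambda$, and view $\F_{\ell^2}$ inside its residue field.

\begin{lem}\label{lem:P}
There is a matrix $P\in\GL_2(\F_\ell)$ of trace $0$ such that $\bar\rho(G_E)\subset\F_\ell+\F_\ell P$. Over $\F_{\ell^2}$ we have $\bar\rho|_{G_E}=\psi\oplus\psi'$, where $\psi'$ is the conjugate of the character $\psi$ by any element of $G_\Q-G_E$, and $\psi\psi'=\omega^{k-1}$.
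\end{lem}

\begin{proof}
The nontrivial automorphism of $K$ acts trivially modulo $\lambda$, so $a_p\equiv\chi_E(p)a_p\bmod\lambda$ for all but finitely many $p$. By the Chebotarev and Brauer--Nesbitt theorems, there is $P\in\GL_2(\F_\ell)$ with
\[ P\bar\rho(g)=\chi_E(g)\bar\rho(g)P\qquad(g\in G_\Q). \]
Taking $g\notin G_E$ shows that $P$ is conjugate to $-P$. So $P$ has trace $0$, and it has two distinct eigenvalues in $\F_{\ell^2}$. Its centralizer is therefore $\F_\ell+\F_\ell P$. The group $G_E$ commutes with $P$ and preserves its two eigenlines, and the other elements of $G_\Q$ interchange them. Finally, the nebentypus is trivial on $G_E$, which gives the determinant.
\end{proof}

\subsection{Ramification}

Define a character of $G_E$ by
\[ \eta=\psi^{120}\omega^{-s}. \]
By Lemma~\ref{lem:P}, its conjugate by an element of $G_\Q-G_E$ is $\eta^{-1}$.

\begin{lem}\label{lem:eta}
The character $\eta$ is unramified at all places not above $\ell$. There is an integer $m$ with $|m|\le s$ such that, viewing $\eta$ as a character on ideals,
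\[ \eta(\gamma\frako_E)\equiv(\gamma/\gamma')^m\bmod\Lambda \]
for all $\gamma\in\frako_E$ prime to $\ell$.
\end{lem}

\begin{proof}
Let $q$ be any prime and $g\in I_q$. The eigenvalues of $r_q(g)$ are roots of unity of degree at most $4$ over $\Q$. Their orders lie in $\{1,2,3,4,5,6,8,10,12\}$, so $r_q(g)^{120}=1$. By Theorem~\ref{thm:local}(a), $\psi^{120}$ is unramified above every $q\ne\ell$, and so is $\eta$. Since $\eta$ is a square, it is unramified at the infinite places.

Now let $I=I_\ell$, which lies in $G_E$. The group $r_\ell(I)$ has exponent dividing $120$, so $r_\ell|_I$ factors through the tame quotient of $I$ of order $120$. By Theorem~\ref{thm:local}(b), $\rho_\lambda$ is semistable over $L=\Q_\ell(\ell^{1/120})$.

We use the following theorem of Caruso (see \cite{caruso,CS}). Let $V$ be a semistable $\Q_\ell$-representation of the Galois group of an $\ell$-adic field of ramification index $e$, with Hodge--Tate weights in $[0,r]$, where $er<\ell-1$. Then the tame inertia weights of the reduction of $V$ lie in $[0,er]$.

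Apply this to $\rho_\lambda$, viewed as a $\Q_\ell$-representation, with $e=120$ and $r=k-1$. Let $\theta$ and $\omega_2$ be the fundamental characters of level $2$ of $L$ and $\Q_\ell$. Then on the inertia group of $L$ we have $\psi=\theta^{b+\ell b'}$ with $0\le b,b'\le2s$, and $\omega_2=\theta^{120}$. Writing $\psi|_I=\omega_2^a$, we obtain $120a\equiv b+\ell b'\bmod(\ell^2-1)$. Since $\omega|_I=\omega_2^{1+\ell}$, it follows that
\[ \eta|_I=\omega_2^{m+\ell m'},\qquad |m|,|m'|\le s, \]
with $m=b-s$ and $m'=b'-s$. Note that $|m\pm m'|<\ell-1$. Recall also that conjugation by a Frobenius lift at $\ell$ raises tame characters of $I$ to the power $\ell$.

If $\ell$ splits in $E$, this Frobenius lift lies in $G_E$, so $\eta^\ell=\eta$ on $I$. This gives $m\equiv m'\bmod(\ell+1)$, and so $m'=m$. Thus $\eta=\omega^m$ on inertia at one prime above $\ell$, and $\eta=\omega^{-m}$ on inertia at the other.

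If $\ell$ is inert in $E$, then $\eta^\ell=\eta^{-1}$ on $I$. This gives $m+m'\equiv0\bmod(\ell-1)$, and so $m'=-m$. Thus $\eta|_I=(\omega_2/\omega_2^{\ell})^m$.

Under local class field theory, the fundamental characters of the completions of $E$ above $\ell$ correspond, up to inversion, to reduction of units. In both cases the reciprocity law now gives the stated formula, after replacing $m$ by $-m$ if necessary.
\end{proof}

\begin{lem}\label{lem:real}
If $E$ is real, then $m=0$.
\end{lem}

\begin{proof}
Fix a unit $u>1$ of $E$ of norm $1$. Lemma~\ref{lem:eta} with $\gamma=u$ gives $u^{2m}\equiv1\bmod\Lambda$. So $\ell$ divides the integer $u^{2m}+u^{-2m}-2$. If $m\neq0$, this integer is positive and less than $u^{2s}$, which is impossible for large $\ell$.
\end{proof}

\subsection{Frobenius at small primes}

Call a prime $q$ \emph{small} if $256\,q^{480kh}<\ell$. Let $q$ be a small prime which splits in $E$. It may divide the level. Let $\frakq$ be a prime of $E$ above $q$, write $\frakq^h=\gamma\frako_E$, and let $g\in G_E$ be a lift of Frobenius at $\frakq$. By Theorem~\ref{thm:local}, the characteristic polynomial of $\rho_\lambda(g)$ is
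\[ X^2-tX+q^{k-1},\qquad t\in\frako_K. \]
Let $\alpha$ be a root which reduces to $\psi(g)$ modulo $\Lambda$.

\begin{lem}\label{lem:frob}
We have $t\in\Z$ and $\alpha^{120h}=\gamma^{s+m}(\gamma')^{s-m}$.
\end{lem}

\begin{proof}
Both conjugates of $t$ have absolute value at most $2q^{k/2}$. If $t\notin\Z$, then $\ell\le|\Delta_K|\le|t-\sigma(t)|^2\le16q^k$, contrary to $q$ being small.

Since $s$ is even, $q^{sh}=(\gamma\gamma')^s$. So Lemma~\ref{lem:eta} gives
\[ \alpha^{120h}\equiv\eta(\frakq)^hq^{sh}\equiv\gamma^{s+m}(\gamma')^{s-m}\bmod\Lambda. \]
The conjugates of $\alpha^{120h}$ have absolute value at most $q^{60kh}$. Those of $\gamma^{s+m}(\gamma')^{s-m}$ have absolute value $q^{sh}$, where for real $E$ we use Lemma~\ref{lem:real}. The difference is thus an algebraic integer in $\Lambda$, of degree at most $8$, whose conjugates are at most $2q^{60kh}$ in absolute value. Its norm is a multiple of $\ell$ of absolute value at most $256\,q^{480kh}<\ell$. Hence the difference is $0$.
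\end{proof}

\begin{lem}\label{lem:imag}
If $E$ is imaginary, then $m=0$.
\end{lem}

\begin{proof}
Let $n$ be the exponent of the class group of $E$. Fix a split prime $\frakq$ whose class has order $n$. It depends only on $E$, so the prime $q$ below it is small when $\ell$ is large.

Suppose $m\ne0$. By Lemma~\ref{lem:frob}, $\alpha^{120h}$ lies in $E$ and has different valuations at $\frakq$ and $\frakq'$, so it generates $E$. Since $t\in\Z$, the degree of $\alpha$ is at most $2$. Hence $\Q(\alpha)=E$, and $\alpha$ has norm $q^{k-1}$. So $\alpha\frako_E=\frakq^i(\frakq')^j$ with $i,j\ge0$ and $i+j=k-1$. Then $\frakq^{i-j}$ is principal, and $n$ divides $i-j$. But $i-j$ is odd and $|i-j|<k$. This makes $E$ exceptional, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We now know that $m=0$ in all cases. Let $q\ge5$ be a small prime which splits in $E$. Lemma~\ref{lem:frob} says that $\alpha^{120h}=q^{sh}$, so $\alpha=\zeta q^{(k-1)/2}$ for a root of unity $\zeta$. Therefore
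\[ t^2=(\zeta+\zeta^{-1})^2q^{k-1}. \]
As $t\in\Z$, the algebraic integer $(\zeta+\zeta^{-1})^2$ is rational, and so lies in $\{0,1,2,3,4\}$. Since $q\ge5$ and $k-1$ is odd, comparing $q$-adic valuations gives $t=0$.

So $\bar\rho(g)$ is an element of $\F_\ell+\F_\ell P$ of trace $0$, that is, a scalar multiple of $P$. Its determinant is $q^{k-1}$, and $k-1$ is odd. Hence the Legendre symbols satisfy
\begin{equation}\label{eq:leg}
\Bigl(\frac q\ell\Bigr)=\Bigl(\frac{\det P}{\ell}\Bigr)
\end{equation}
for every small prime $q\ge5$ which splits in $E$.

Let $\ell^*=(-1)^{(\ell-1)/2}\ell$. The field $E(\sqrt{\ell^*})$ is biquadratic because $\ell\nmid\Delta_E$. Apply Proposition~\ref{prop:cheb} to it, with $F=\Q$ and $R=6\ell|\Delta_E|$. We obtain a prime $q\ge5$ with $q\ll(\log(\ell|\Delta_E|))^8$ which splits in $E$ and violates \eqref{eq:leg}. For $\ell$ large in terms of $k$ and $E$, this prime is small. This contradiction proves the proposition.
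\end{proof}

\appendix

\section{Small primes with a given Frobenius class}\label{app}

We deduce Proposition~\ref{prop:cheb} from Theorem~\ref{thm:qrh}, by the standard method of Lagarias and Odlyzko \cite{LO}. All implied constants are absolute.

Put $B=[L:\Q]\log(R|G|)$, so that $[L:\Q]\ll B$. By \cite[Proposition 5]{serre}, the norm of the relative discriminant of $L/F$ has logarithm at most $B$. Since $|\Delta_F|\le R$, we get $\log|\Delta_L|\le2B$.

Let $g\in G$, let $F'$ be the fixed field of $g$, and put $n'=[F':\Q]$. Identify the characters $\xi$ of $\langle g\rangle$ with primitive Hecke characters of $F'$. Let $Q_\xi$ be $|\Delta_{F'}|$ times the norm of the conductor of $\xi$. By the conductor--discriminant formula,
\begin{equation}\label{eq:cond}
\sum_\xi(\log Q_\xi+n')=\log|\Delta_L|+[L:\Q]\ll B.
\end{equation}

Fix a nonzero smooth function $\varphi\ge0$ supported in $[\frac12,1]$. Its Mellin transform $\Phi$ is entire and decays rapidly in vertical strips, and $\Phi(1)>0$. Let $\Lambda_{F'}$ be the von Mangoldt function of $F'$. For $x\ge2$ put
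\[ S(\xi)=\sum_{\fraka}\Lambda_{F'}(\fraka)\xi(\fraka)\varphi\Bigl(\frac{\calN\fraka}{x}\Bigr)
=-\frac1{2\pi i}\int_{\mathrm{Re}\,z=2}\frac{L'}{L}(z,\xi)\Phi(z)x^z\,dz. \]
The number of nontrivial zeros of $L(z,\xi)$ with imaginary part within $1$ of $y$ is $O(\log Q_\xi+n'\log(|y|+2))$, and the same bound holds for $\frac{L'}{L}(-\frac12+iy,\xi)$ \cite[Sections 5 and 6]{LO}. The zero at $z=0$ has order at most $n'$. Moving the contour to $\mathrm{Re}\,z=-\frac12$ and using Theorem~\ref{thm:qrh}, we find
\[ S(\xi)=\delta_\xi\Phi(1)x+O\bigl(x^{7/8}(\log Q_\xi+n')\bigr), \]
where $\delta_\xi$ is $1$ if $\xi$ is trivial and $0$ otherwise. By \eqref{eq:cond},
\begin{equation}\label{eq:sum}
\sum_\xi\overline{\xi(g)}S(\xi)=\Phi(1)x+O(Bx^{7/8}).
\end{equation}

For each prime power $p^j$ we have $\sum_{\calN\fraka=p^j}\Lambda_{F'}(\fraka)\le n'\log p$, and at most two powers of $p$ lie in $[x/2,x]$. So the ideals whose norm is not prime, or is a prime dividing $R$, contribute $O(n'(x^{1/2}+\log R))$ to each $S(\xi)$. They contribute $O(Bx^{1/2})$ to \eqref{eq:sum}.

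Take $x$ to be a large constant times $B^8$. Then the remaining ideals make a nonzero contribution to \eqref{eq:sum}. They are primes of $F'$ of prime norm not dividing $R$, so they are unramified in $L$. By orthogonality of characters, one of them has Frobenius element $g$. The prime $\frakp$ of $F$ below it has the same norm, which is at most $x$, and its Frobenius class in $G$ is the class of $g$. This proves Proposition~\ref{prop:cheb}.

\begin{thebibliography}{BFGR06}

\bibitem[Ach05]{achter} J.~Achter, \emph{Detecting complex multiplication}, Computational aspects of algebraic curves, World Scientific, 2005, 38--50.

\bibitem[BPR18]{BPR} S.~Bettin, C.~Perret-Gentil and M.~Radziwi{\l}{\l}, \emph{A note on the dimension of the largest simple Hecke submodule}, arXiv:1810.02006.

\bibitem[Bla06]{blasius} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, Noncommutative geometry and number theory, Vieweg, 2006, 35--56.

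\bibitem[BK72]{BK} D.~Boyd and H.~Kisilevsky, \emph{On the exponent of the ideal class groups of complex quadratic fields}, Proc. Amer. Math. Soc. \textbf{31} (1972), 433--436.

\bibitem[BFGR06]{BFGR} N.~Bruin, E.~V.~Flynn, J.~Gonz\'alez and V.~Rotger, \emph{On finiteness conjectures for endomorphism algebras of abelian surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 383--408.

\bibitem[Car86]{carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem[Car06]{caruso} X.~Caruso, \emph{Repr\'esentations semi-stables de torsion dans le cas $er<p-1$}, J. Reine Angew. Math. \textbf{594} (2006), 35--92.

\bibitem[CS09]{CS} X.~Caruso and D.~Savitt, \emph{Polygones de Hodge, de Newton et de l'inertie mod\'er\'ee des repr\'esentations semi-stables}, Math. Ann. \textbf{343} (2009), 773--789.

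\bibitem[CK06]{CK} Y.~Choie and W.~Kohnen, \emph{Diagonalizing ``bad'' Hecke operators on spaces of cusp forms}, Number theory, Dev. Math. \textbf{15}, Springer, 2006, 23--26.

\bibitem[CT26]{CT} Cureton and Thorner, \emph{A quasi-Riemann hypothesis for Dedekind zeta functions}, preprint, hexagon:2610.00200v2 (2026).

\bibitem[Del74]{deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Fal83]{faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Hid98]{hida} H.~Hida, \emph{Global quadratic units and Hecke algebras}, Doc. Math. \textbf{3} (1998), 273--284.

\bibitem[LO77]{LO} J.~Lagarias and A.~Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem[LV14]{LV} E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu \textbf{13} (2014), 517--559.

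\bibitem[Liu26]{liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Mar21]{maeda} K.~Martin, \emph{An on-average Maeda-type conjecture in the level aspect}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1373--1386.

\bibitem[Mar25]{martin} K.~Martin, \emph{Rationality fields of CM modular forms}, arXiv preprint (2025).

\bibitem[MW94]{MW} D.~Masser and G.~W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. \textbf{215} (1994), 641--653.

\bibitem[Miy89]{miyake} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Mom95]{momose} F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

\bibitem[Ope26]{openai} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint (2026).

\bibitem[Rib76]{ribet76} K.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

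\bibitem[Rib77]{ribet} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem[Rob18]{roberts} D.~Roberts, \emph{Newforms with rational coefficients}, Ramanujan J. \textbf{46} (2018), 835--862.

\bibitem[Sai97]{saito} T.~Saito, \emph{Modular forms and $p$-adic Hodge theory}, Invent. Math. \textbf{129} (1997), 607--620.

\bibitem[Sch95]{schmidt} W.~Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque \textbf{228} (1995), 189--195.

\bibitem[Ser81]{serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[Shi72]{shimura72} G.~Shimura, \emph{Class fields over real quadratic fields and Hecke operators}, Ann. of Math. \textbf{95} (1972), 130--190.

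\bibitem[Shi78]{shimura78} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Son26]{sono} K.~Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem[Tay89]{taylor1} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\bibitem[Tay95]{taylor2} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms. II}, Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995, 185--191.

\end{thebibliography}

\end{document}
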